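\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ff}{\mathbf f}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sA}{\mathsf A}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\iD}{{}_i\mathcal D}
\newcommand{\ir}{{}_ir}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

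\begin{document}

\title[Categorification of the dynamical Weyl group]
{Categorification of the dynamical Weyl group and of $R$-matrices with spectral parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We categorify the operators of the dynamical Weyl group and their braid relations for every symmetrizable Kac--Moody algebra. To a Weyl group element $w$ and a monomial in the dynamical variables we attach a functor, defined by Hochschild homology of a quiver Hecke algebra. The generating series of these functors induces the dynamical operator $A_w(z)$, up to an explicit scalar, and every reduced word for $w$ filters them by products of rank one functors. By Howe duality this lifts the trigonometric $R$-matrices of exterior powers, together with their Yang--Baxter equation with spectral parameter. The equation becomes an isomorphism of twisted complexes. We show that for Soergel bimodules it cannot hold without the twist.
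\end{abstract}
\maketitle

\section{Introduction}\label{s-1}
Quantum groups provide constant solutions of the braid relations, and these solutions have categorical lifts. The generators of the Hecke algebra lift to Rouquier complexes of Soergel bimodules \cite{Ro1}. Lusztig's operators on an integrable module lift to the Rickard complexes of Chuang and Rouquier \cite{CR}, whose braid relations were proved in the simply laced case in \cite{CK}. Through skew Howe duality, Rickard complexes also lift the braiding of exterior powers of the vector representation of $U_q\mathfrak{gl}_N$ \cite{CKL}.

Each of these solutions is the value at $z=0$ of a solution with parameters. For the braiding it is the trigonometric $R$-matrix. For Lusztig's operators it is the dynamical Weyl group of Tarasov--Varchenko and Etingof--Varchenko \cite{TV,EV}. Dalipi and Felder \cite{DF} showed that Howe duality identifies the two families. Up to normalization, both act on vectors of $\mathfrak{sl}_2$-weight $m\geq0$ by
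\[
 A(z)=\sum_{j\geq0}(-q)^j\frac{1-q^mz}{1-q^{2j+m}z}\,E^{(j)}F^{(j+m)}.
\]
At $z=0$ this is the Euler characteristic of a Rickard complex. One is led to ask whether the whole function $A(z)$ can be lifted, together with its braid relations. Dynamical Weyl groups have been realized in the equivariant cohomology of affine Grassmannians \cite{BF,GR}, in the $K$-theory of Nakajima varieties \cite{OS} and by means of Harish-Chandra bimodules \cite{KS}. These constructions produce linear maps, and we know of no earlier lift to functors.

In this paper we construct such a lift for every symmetrizable Kac--Moody algebra $\mathfrak g$ and every tensor product of integrable highest weight modules. We expand the operator $A_w(z)$ of a Weyl group element $w$ in monomials $z^\gamma$, with $\gamma$ in the positive cone of the root lattice, so that the dynamical variable becomes a grading. We then define endofunctors $\sA_{w,\gamma}$ of the derived category of Webster's tensor product algebra \cite{We}, taken with dots on its red strands. They depend only on $w$ and $\gamma$, and
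\[
 \sum_\gamma z^\gamma\,[\sA_{w,\gamma}]=c_w(z)A_w(z),
\]
where $c_w(z)$ is an explicit scalar on each weight space. The constant terms $\sA_{w,0}$ are equivalences. Every reduced word for $w$ gives a finite filtration of $\sA_{w,\gamma}$ by products of the rank one functors $\sA_{i,n}=\sA_{s_i,n\alpha_i}$. There is exactly one factor for each term in the expansion of the corresponding product of operators. See Theorems \ref{t-main} and \ref{t-tensor}.

For $\mathfrak g=\mathfrak{sl}_M$ the rank one functors lift the $R$-matrices of exterior powers of the vector representation of $U_q\widehat{\mathfrak{gl}}_N$. The coefficient of $x^ay^b$ in the Yang--Baxter equation $\check R_1(y)\check R_2(xy)\check R_1(x)=\check R_2(x)\check R_1(xy)\check R_2(y)$ becomes an isomorphism
\[
 \Bigl(\bigoplus_p\sA_{1,b-p}\sA_{2,p}\sA_{1,a-p},\ \delta\Bigr)\cong
 \Bigl(\bigoplus_p\sA_{2,a-p}\sA_{1,p}\sA_{2,b-p},\ \delta'\Bigr),
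\]
where $\delta,\delta'$ are triangular corrections to the differentials, see Corollary \ref{c-YB}. One cannot expect to avoid such corrections. Proposition \ref{p-nogo} shows that, for Soergel bimodules, the uncorrected equation already fails for $a=b=1$, however one extends the Rouquier complex to a lift of the $R$-matrix.

The construction comes from a trace formula. We place the module inside one half of a larger quantum group, with generators $\theta_j$. For a vector $x$ of the module, we move powers of $\theta_i$ from the right to the left, writing $x\theta_i^n=\sum_p\theta_i^pu_{p,n}$ with $u_{p,n}$ in the domain of Lusztig's symmetry $T_i$. It turns out that $\sum_nz^nT_i(u_{n,n})$ is a scalar multiple of $A_i(z)x$. Thus $A_i(z)$ is a graded trace over the span of the powers of $\theta_i$. A product of such traces along a reduced word should be a trace over the span of the PBW monomials, and this span does not depend on the word. Traces over Fock spaces were used by Bazhanov and Sergeev \cite{BS} to derive $R$-matrices from the tetrahedron equation, and the link between that equation and PBW bases is explained in \cite{KOY}.

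We lift each ingredient. The trace becomes Hochschild homology. The symmetries $T_i$ become the reflection functors introduced by Kato \cite{Ka} and constructed in general by Kashiwara--Kim--Oh--Park \cite{KKOP2} and Murata \cite{Mu2}. These functors are our main external input. The PBW decomposition becomes a stratification of the kind studied in \cite{Ka,Mu1}, which is the source of the filtrations.

Two questions are left open. We do not lift the inversion relation $A(z^{-1})A(z)=1$, which compares the expansions at $0$ and at $\infty$. Also, we prove that $\sA_{i,0}$ is an equivalence with the class of a Rickard complex, but not that it is isomorphic to one. Relations between Rickard complexes and reflection functors are studied in \cite{Mc,La}.

\section{Dynamical functors for quiver Hecke algebras}\label{s-2}
\subsection{The dynamical Weyl group}
Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra with simple roots $\alpha_i$ and coroots $h_i$ $(i\in I)$, Weyl group $W$ and positive cone $Q_+=\sum_i\mathbb Z_{\geq0}\alpha_i$. We normalize the invariant form so that $(\alpha_i,\alpha_i)\in2\mathbb Z_{>0}$ and set $q_\alpha=q^{(\alpha,\alpha)/2}$, $q_i=q_{\alpha_i}$. Scalars are taken in $\mathbb Q((q))$, and $m_+=\max(m,0)$.

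Following \cite{DF}, let $A_i(z)$ act on the vectors of weight $\mu$ of an integrable $U_q\mathfrak g$-module by
\[
 A_i(z)=\sum_{j\geq0}(-q_i)^j\frac{1-q_i^{|m|}z}{1-q_i^{2j+|m|}z}\,
 E_i^{(j+(-m)_+)}F_i^{(j+m_+)},\qquad m=\mu(h_i).
\]
It differs from the operator of \cite{EV} by a scalar on each weight space. If $E_ix=0$ and $x$ has $h_i$-weight $\ell$, then by \cite[Lemma A.1]{DF}
\begin{equation}\label{e-eigen}
 A_i(z)F_i^{(k)}x=\prod_{a=0}^{\min(k,\ell-k)-1}
 \frac{z-q_i^{\ell-2a}}{1-zq_i^{\ell-2a}}\;F_i^{(\ell-k)}x,\qquad0\leq k\leq\ell.
\end{equation}
For a reduced word $w=s_{i_l}\cdots s_{i_1}$ put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. These are the positive roots made negative by $w$. The dynamical operator of $w$ is
\[
 A_w(z)=A_{i_l}(z^{\beta_l})\cdots A_{i_1}(z^{\beta_1}).
\]
We regard it as a power series in the monomials $z^\gamma$, $\gamma\in Q_+$.

\subsection{A model for integrable modules}\label{ss-model}
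Fix dominant integral weights $\lambda_1,\dots,\lambda_N$. We enlarge the Cartan datum to $\hat I=I\sqcup\{\infty_1,\dots,\infty_N\}$ by setting
\[
 (\alpha_{\infty_r},\alpha_{\infty_s})=2\delta_{rs},\qquad
 (\alpha_{\infty_r},\alpha_i)=-(\lambda_r,\alpha_i)\quad(i\in I).
\]
The group $W$ acts on the enlarged root lattice $\hat Q$, whose positive cone is denoted by $\hat Q_+$. Let $\ff=\bigoplus_{\beta\in\hat Q_+}\ff_\beta$ be Lusztig's algebra \cite{Lu} of this datum, with $v=q^{-1}$ and generators $\theta_j$, $j\in\hat I$.

Fix $i\in I$ and write $m(x)=-\beta(h_i)$ for $x\in\ff_\beta$. The twisted derivations $\ir$ and $r_i$ send $\theta_j$ to $\delta_{ij}$ and satisfy
\[
 \ir(xy)=\ir(x)y+q_i^{m(x)}x\,\ir(y),\qquad
 r_i(xy)=q_i^{m(y)}r_i(x)y+x\,r_i(y).
\]
We set
\[
 E_ix=\frac{q_i^{-m(x)-1}}{1-q_i^2}\,\ir(x),\qquad
 F_ix=\theta_ix-q_i^{m(x)}x\theta_i,\qquad
 F_i^*x=x\theta_i-q_i^{m(x)}\theta_ix.
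\]
The following facts are in \cite[38.1]{Lu}. One has $\ff=\bigoplus_{n\geq0}\theta_i^n\ker\ir$. The subalgebras $\ker\ir$ and $\ker r_i$ are generated by the elements $F_i^{*(k)}\theta_j$ and $F_i^{(k)}\theta_j$ respectively, where $j\neq i$ and $0\leq k\leq m(\theta_j)$. Lusztig's symmetry restricts to an algebra isomorphism
\begin{equation}\label{e-T}
 T_i\colon\ker\ir\to\ker r_i,\qquad
 F_i^{*(k)}\theta_j\mapsto F_i^{(m(\theta_j)-k)}\theta_j.
\end{equation}
The operators $E_i,F_i$ define the adjoint action of $U_{q_i}\mathfrak{sl}_2$ on $\ker r_i$, and of $U_q\mathfrak g$ on
\[
 V=\bigcap_{i\in I}\ker r_i.
\]
These actions are integrable. The vector $\theta_{\infty_r}\in V$ generates the irreducible module $L(\lambda_r)$.

\subsection{Quiver Hecke algebras}
Let $R(\beta)$, $\beta\in\hat Q_+$, be the quiver Hecke algebras of $\hat I$ over a field \cite{KL,Ro2}, with their usual generators $e(\mathbf j),x_a,\tau_a$ and polynomials $Q_{jk}$. Let $\cD(\beta)$ be the derived category of all graded $R(\beta)$-modules, and $\cD=\bigoplus_\beta\cD(\beta)$. The upward shift of degree is denoted by $q$. Restriction $\Res_{\alpha,\beta}M=e(\alpha,\beta)M$ to $R(\alpha)\otimes R(\beta)$ has exact left and right adjoints $\Ind_{\alpha,\beta}$ and $\Coind_{\alpha,\beta}$. We write $M\circ N=\Ind(M\boxtimes N)$.

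A \emph{word} of $M\in\cD$ is a sequence $\mathbf j$ with $e(\mathbf j)M\neq0$. An element $\delta\in\hat Q_+$ is a \emph{prefix} of $M$ if $\Res_{\delta,*}M\neq0$ and a \emph{suffix} if $\Res_{*,\delta}M\neq0$. We call $M$ \emph{locally finite} if its cohomology is bounded and has graded dimension in $\mathbb Z((q))$. We use three standard facts.

\begin{enumerate}
\item[(K1)] The Mackey formula \cite{KL}: $\Res_{\gamma,*}(M\circ N)$ has a finite functorial filtration with factors
\[
 q^{-(\alpha'',\beta')}(M'\circ N')\boxtimes(M''\circ N''),\qquad\alpha'+\beta'=\gamma.
\]
Here $M'\boxtimes M''$ and $N'\boxtimes N''$ are Sweedler notation for $\Res_{\alpha',\alpha''}M$ and $\Res_{\beta',\beta''}N$. In particular, the words of $M\circ N$ are the shuffles of words of $M$ and of $N$.
\item[(K2)] $\Coind_{\alpha,\beta}$ is isomorphic to $q^{(\alpha,\beta)}\Ind_{\beta,\alpha}$ composed with the flip of the factors \cite[Theorem 2.2]{LV}. This holds functorially for all modules. Indeed, the last Mackey factor gives a pairing $e(\alpha,\beta)R\times Re(\beta,\alpha)\to R(\alpha)\otimes R(\beta)$ that is unitriangular in the bases of minimal coset representatives.
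\item[(K3)] A locally finite $M\in\cD(\beta)$ has a class $[M]\in\ff_\beta$, whose pairing with the monomial $\theta_{\mathbf j}$ is the graded Euler characteristic of $e(\mathbf j)M$. One has $[M\circ N]=[M][N]$ and $[R(\alpha_j)]=\theta_j$ \cite{KL}. If $\alpha_i$ is not a prefix of $M$ then $\ir[M]=0$, and if it is not a suffix then $r_i[M]=0$.
\end{enumerate}

\subsection{Projections and traces}
We work with dg enhancements. All our functors are derived tensor products with complexes of graded bimodules, and morphisms of functors are morphisms of such complexes in the derived category. A \emph{filtration} of a functor $G$ with factors $G_1,\dots,G_s$ is a sequence $0=G^0\to G^1\to\dots\to G^s=G$ with these cones. Equivalently, $G$ is a twisted complex: the sum of the $G_a$, with a triangular correction to the differential.

Let $e$ be an idempotent of a graded algebra $A$, and let $\cX\subset D(A)$ consist of the $M$ with $eM=0$. The inclusion of $\cX$ has a left adjoint, the \emph{projection} $L_\cX$, given by the cone of $Ae\otimes^{\mathbb L}_{eAe}eA\to A$. Its kernel is the localizing subcategory generated by $Ae$. Our subcategories of $\cD$ are defined by forbidding certain words, so they have this form. If we forbid a set of prefixes, the kernel is generated by the products $M\circ N$ with $M\in\cD(\delta)$ and $\delta$ forbidden. The same holds for suffixes, with $N$ in place of $M$. The following properties are formal.
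\begin{enumerate}
\item[(P1)] If $G$ maps $\cX$ to $\cY$ and $\ker L_\cX$ to $\ker L_\cY$, then $GL_\cX\cong L_\cY G$.
\item[(P2)] If $L_\cX$ preserves $\cY$, then $L_\cX L_\cY\cong L_{\cX\cap\cY}$.
\end{enumerate}

Let $\Phi\colon D(A'\otimes A)\to D(A\otimes A'')$ be given by a complex of bimodules $K$. Its \emph{trace} $\Tr_A\Phi\colon D(A')\to D(A'')$ is given by the Hochschild complex $A\otimes^{\mathbb L}_{A\otimes A^{\mathrm{op}}}K$. We also write $\Tr_P\Phi(X,P)$, where $P$ names the variable in $D(A)$. The trace is exact in $\Phi$. Associativity of the tensor product gives two further properties, valid whenever the compositions make sense:
\begin{align}
 \Tr_A\bigl((G\boxtimes1)\Phi\bigr)&\cong\Tr_B\bigl(\Phi(1\boxtimes G)\bigr)
 \qquad\text{for }G\colon D(B)\to D(A),\label{e-cyc}\\
 \Tr_{A\otimes B}\bigl((1\boxtimes\Psi)(\Phi\boxtimes1)\bigr)&\cong(\Tr_B\Psi)(\Tr_A\Phi).\label{e-fub}
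\end{align}
By \eqref{e-cyc} the trace is Morita invariant.

\subsection{Reflection functors}
For $J\subset I$, let ${}_J\cD$ be the subcategory of $\cD$ in which the prefixes $\alpha_j$, $j\in J$, are forbidden. Let ${}_JR$ be the quotient of $R$ by the idempotents $e(\alpha_j,*)$, $j\in J$. Define $\cD_J$ and $R_J$ in the same way using suffixes. By Proposition \ref{p-epi}, we have ${}_J\cD=D({}_JR)$ and $\cD_J=D(R_J)$. The category
\[
 \cV=\cD_I=D(R_I)
\]
categorifies $V$: by the same proposition, the classes of its locally finite objects span $V$.

\begin{theorem}[Murata \cite{Mu2}; for (i) see also \cite{KKOP2}]\label{t-refl}\
\begin{enumerate}
\item[(i)] There is an equivalence $\sS_i$ of graded monoidal categories from finitely generated graded ${}_iR$-modules to finitely generated graded $R_i$-modules, which induces $T_i$ on classes.
\item[(ii)] If $s_is_j$ has finite order $h$, the products $\sS_i\sS_j\cdots$ and $\sS_j\sS_i\cdots$ with $h$ factors are defined on ${}_{\{i,j\}}R$-modules and are naturally isomorphic there.
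\end{enumerate}
\end{theorem}

Thus $\sS_i$ is a Morita equivalence. It extends to a monoidal equivalence $\iD\to\cD_i$ taking $\iD(\beta)$ to $\cD_i(s_i\beta)$, and (ii) holds on ${}_{\{i,j\}}\cD$.

To describe its effect on prefixes, let $\xi$ be a real linear form on $\hat Q$, and let $h_M(\xi)$ be the maximum of $\xi$ on the prefixes of $M\neq0$. The next lemma is the analogue of a property of preprojective algebras \cite{BKT}.

\begin{lemma}\label{l-support}
If $M\in\iD$ and $\xi(\alpha_i)\geq0$, then $h_M(\xi)=h_{\sS_iM}(\xi s_i)$.
\end{lemma}
\begin{proof}
The words of a complex are those of the simple subquotients of its cohomology, so we may assume that $M$ is a simple module. Among the prefixes maximizing $\xi$, choose $\delta$ of largest height. Then $\delta+\alpha_i$ is not a prefix. Hence, for a simple submodule $M'\boxtimes M''$ of $\Res_{\delta,*}M$, both factors are ${}_iR$-modules. Applying $\sS_i$ to the surjection $M'\circ M''\to M$ shows that $s_i\delta$ is a prefix of $\sS_iM$. This proves one inequality.

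For the other, choose a prefix $\delta$ of $\sS_iM$ of smallest height among those maximizing $\xi s_i$. Since $\xi s_i(\alpha_i)\leq0$, the element $\delta-\alpha_i$ is not a prefix. The same argument now applies to $\sS_i^{-1}$.
\end{proof}

We define three subcategories of $\cD$. The first two are derived versions of categories introduced in \cite{KKOP1}:
\begin{align*}
 \cF_w&=\{M: w\delta\in-\hat Q_+\text{ for every suffix }\delta\text{ of }M\},\\
 \cN_w&=\{M: w\delta\in\hat Q_+\text{ for every prefix }\delta\text{ of }M\},\\
 \cW_i&=\{M:\text{every suffix of $M$ that lies in $Q_+$ is a multiple of }\alpha_i\}.
\end{align*}
Equivalences similar to the first two below also appear in \cite{Mu2}.

\begin{cor}\label{c-sub}
Let $w=w's_i$ with $l(w)=l(w')+1$. Then $\cN_w\subset\iD$, $\cF_{w'}\subset\cD_i$ and
\[
 \sS_i\cN_w=\cN_{w'}\cap\cD_i,\qquad
 \sS_i(\cF_w\cap\iD)=\cF_{w'},\qquad
 \sS_i(\cW_i\cap\iD)=\cV.
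\]
\end{cor}
\begin{proof}
The inclusions hold because $w\alpha_i<0$ and $w'\alpha_i>0$. For $j\in\hat I$, let $\xi_j(\delta)$ be the coefficient of $\alpha_j$ in $-w\delta$. A nonzero $M\in\cD(\beta)$ lies in $\cN_w$ if and only if $h_M(\xi_j)=0$ for all $j$. It lies in $\cF_w$ if and only if $h_M(\xi_j)=\xi_j(\beta)$ for all $j$. Now $\xi_j(\alpha_i)\geq0$, and $\xi_js_i$ are the corresponding forms for $w'$. So the lemma gives the first two equalities.

For the third, take $\xi(\alpha_i)=0$, $\xi(\alpha_j)=-1$ for $j\in I\setminus\{i\}$, and $\xi(\alpha_{\infty_r})$ larger than the height of $\beta$. Then $\xi s_i=\xi$. In degrees $\beta$ and $s_i\beta$, the subcategory $\cW_i$ is defined by $h_M(\xi)=\xi(\beta)$. Hence $\sS_i(\cW_i\cap\iD)=\cW_i\cap\cD_i=\cV$.
\end{proof}

Taking $w'=1$ gives $\cN_{s_i}=\iD$. For a reduced word, $\sS_w=\sS_{i_l}\cdots\sS_{i_1}$ is defined on $\cN_w$, and up to isomorphism it does not depend on the word. Indeed, if a braid move in $i,j$ is possible at some place, the factors to its right map $\cN_w$ into some $\cN_u$ with $u\alpha_i,u\alpha_j<0$. This subcategory lies in ${}_{\{i,j\}}\cD$, where Theorem \ref{t-refl}(ii) applies.

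\subsection{The dynamical functors}
For subcategories $\cX,\cY\subset\cD$ defined by forbidding words, and $X\in\cD(\beta)$, we set
\begin{equation}\label{e-Gamma}
 \Gamma_\gamma[\cX,\cY](X)=\Tr_P\,(L_\cX\boxtimes L_\cY)\Res_{\gamma,\beta}(X\circ P),
 \qquad P\in\cD(\gamma).
\end{equation}
In diagrams, $\gamma$ strands enter on the right of $X$, leave on the left, and are closed up. Since $L_\cX$ is idempotent, \eqref{e-cyc} allows us to replace $X\circ P$ by $X\circ L_\cX P$.

\begin{definition}
The \emph{dynamical functor} of $w\in W$ and $\gamma\in Q_+$ is
\[
 \sA_{w,\gamma}=\sS_w\,\Gamma_\gamma[\cF_w,\cN_w]\colon\cD(\beta)\to\cD(w\beta).
\]
\end{definition}

The category $\cF_{s_i}$ is the sum of the $\cD(n\alpha_i)$. Thus $\sA_{s_i,\gamma}=0$ unless $\gamma=n\alpha_i$, and we write $\sA_{i,n}=\sA_{s_i,n\alpha_i}$.

\begin{theorem}\label{t-main}
The functors $\sA_{w,\gamma}$ preserve $\cV$ and have the following properties.
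\begin{enumerate}
\item[(i)] For every reduced word $w=s_{i_l}\cdots s_{i_1}$, the functor $\sA_{w,\gamma}$ has a filtration with factors
\[
 \sA_{i_l,n_l}\cdots\sA_{i_1,n_1},\qquad n_1\beta_1+\dots+n_l\beta_l=\gamma,\quad n_k\geq0,
\]
in decreasing lexicographic order of $(n_1,\dots,n_l)$.
\item[(ii)] If $X\in\cV(\beta)$ is locally finite, so is $\sA_{w,\gamma}X$. With $m_\alpha=-\beta(\alpha^\vee)$,
\[
 \sum_{\gamma\in Q_+}z^\gamma[\sA_{w,\gamma}X]
 =\prod_{\alpha>0,\ w\alpha<0}\frac{(-q_\alpha)^{(-m_\alpha)_+}}{1-q_\alpha^{|m_\alpha|}z^\alpha}
 \;A_w(z)[X].
\]
\item[(iii)] The functors $\sA_{i,0}$ are autoequivalences of $\cV$ and satisfy the braid relations up to isomorphism.
\end{enumerate}
\end{theorem}

The proof occupies the next section. It does not use the known braid relations for the operators $A_i(z)$, so it also gives a new proof of them on integrable highest weight modules.

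\section{Factorization of the trace}\label{s-3}
Fix $i\in I$. We write $L_i$ for the projection onto $\iD$, and abbreviate $\Res_n=\Res_{n\alpha_i,*}$, $\Ind_n=\Ind_{n\alpha_i,*}$. The first lemma lifts the decomposition $\ff=\bigoplus_n\theta_i^n\ker\ir$.

\begin{lemma}\label{l-strat}\
\begin{enumerate}
\item[(i)] The identity functor of $\cD(\beta)$ has a filtration with factors $\Ind_n(1\boxtimes L_i)\Res_n$, in decreasing order of $n\geq0$.
\item[(ii)] The functor $L_i$ preserves local finiteness. The words of $L_iM$ arise from words of $M$ by repeatedly shuffling an initial segment $i\cdots i$ into the rest. In particular, every suffix of $L_iM$ is $\delta+p\alpha_i$, with $\delta$ a suffix of $M$ and $p\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L_{\leq n}$ be the projection onto the subcategory $\cD_{\leq n}$ in which the prefix $(n+1)\alpha_i$ is forbidden. It is the identity for large $n$, and $L_{\leq0}=L_i$.

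Let $M\in\cD_{\leq n}$. The second factor of $\Res_nM$ has no prefix $\alpha_i$. By (K1), the counit $\Ind_n\Res_nM\to M$ therefore becomes an isomorphism after applying $\Res_n$, and its cone lies in $\cD_{\leq n-1}$. Its source lies in $\ker L_{\leq n-1}$. We obtain triangles
\[
 \Ind_n\Res_nL_{\leq n}\to L_{\leq n}\to L_{\leq n-1},
\]
and these imply (ii).

The functor $\Res_n$ maps $\cD_{\leq n}$ to the image of $1\boxtimes L_i$. It also maps $\ker L_{\leq n}$ to the kernel of $1\boxtimes L_i$. Indeed, for $M\in\cD((n+1)\alpha_i)$, each Mackey factor of $\Res_n(M\circ N)$ has $M''\in\cD(p\alpha_i)$ with $p\geq1$. By (P1), $\Res_nL_{\leq n}\cong(1\boxtimes L_i)\Res_n$, which gives (i).
\end{proof}

\begin{lemma}\label{l-transport}
Let $\cX,\cY\subset\iD$ and their images under $\sS_i$ be defined by forbidding words. Then, on $\iD$,
\[
 \sS_i\,\Gamma_\gamma[\cX,\cY]\cong\Gamma_{s_i\gamma}[\sS_i\cX,\sS_i\cY]\,\sS_i.
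\]
Both sides are understood to be zero if $s_i\gamma\notin Q_+$.
\end{lemma}
\begin{proof}
The projections $L_\cX,L_\cY$ factor through $\iD$. In \eqref{e-Gamma} we may therefore replace $\Res$ by $\rho=(L_i\boxtimes L_i)\Res$. By \eqref{e-cyc}, we may also take the trace over ${}_iR(\gamma)$ instead of $R(\gamma)$.

On $\iD$, the functor $\rho$ is left adjoint to coinduction, which by (K2) is the opposite product shifted by $q^{(\gamma,\beta)}$. Thus $\Gamma_\gamma[\cX,\cY]$ is expressed through the graded monoidal category $\iD$, its subcategories $\cX,\cY$ and the integer $(\gamma,\beta)$. The functor $\Gamma_{s_i\gamma}[\sS_i\cX,\sS_i\cY]$ has the same expression in $\cD_i$. The claim follows because $\sS_i$ is a monoidal equivalence, the form is $W$-invariant and the trace is Morita invariant.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{p-step}
Let $w=w's_i$ with $l(w)=l(w')+1$. Then $\sA_{w,\gamma}$ has a filtration with factors $\sA_{w',s_i(\gamma-n\alpha_i)}\sA_{i,n}$, in decreasing order of $n$. Factors with $s_i(\gamma-n\alpha_i)\notin Q_+$ are zero.
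\end{prop}
\begin{proof}
Put $\cF'=\cF_w\cap\iD$. We first filter the projection $L_{\cF_w}$. The functor $\Res_n$ maps $\cF_w$ to the image of $1\boxtimes L_{\cF_w}$. If $w\delta\notin-\hat Q_+$ and $p\geq0$, then $w(\delta-p\alpha_i)\notin-\hat Q_+$, because $w\alpha_i<0$. So by (K1) it also maps the kernel to the kernel, and (P1) gives $\Res_nL_{\cF_w}\cong(1\boxtimes L_{\cF_w})\Res_n$. By Lemma \ref{l-strat}(ii), $L_i$ preserves $\cF_w$, so $L_iL_{\cF_w}\cong L_{\cF'}$. Composing the filtration of Lemma \ref{l-strat}(i) with $L_{\cF_w}$, we see that $L_{\cF_w}$ has a filtration with factors
\[
 \Ind_n(1\boxtimes L_{\cF'})\Res_n.
\]

We insert this in \eqref{e-Gamma} and use \eqref{e-cyc} to move $\Ind_n(1\boxtimes L_{\cF'})$ around the trace, keeping one copy of the idempotent $L_{\cF'}$ in place. With $\gamma'=\gamma-n\alpha_i$, we find that $\Gamma_\gamma[\cF_w,\cN_w]$ has a filtration with factors
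\begin{equation}\label{e-factor}
 X\mapsto\Tr_{P,P'}(1\boxtimes L_{\cF'}\boxtimes L_{\cN_w})
 \Res_{n\alpha_i,\gamma',\beta}(X\circ P\circ L_{\cF'}P'),
\end{equation}
where $P\in\cD(n\alpha_i)$ and $P'\in\cD(\gamma')$.

We now separate the two traces. Since $L_{\cF'}P'$ has no prefix $\alpha_i$, the Mackey filtration of $\Res_n((X\circ P)\circ L_{\cF'}P')$ has only one nonzero factor. In it $\Res_n$ acts on $X\circ P$ alone, and there is no shift of degree. The functor under the trace in \eqref{e-factor} is thus $(1\boxtimes\Psi)(\Res_n(X\circ P)\boxtimes P')$, where
\[
 \Psi(Z,P')=(L_{\cF'}\boxtimes L_{\cN_w})\Res_{\gamma',\beta}(Z\circ L_{\cF'}P').
\]
Suppose that $Z=R(\alpha_i)\circ Z'$. In each Mackey factor of the restriction in $\Psi$, one of the two tensor factors begins with $R(\alpha_i)$. It is killed by the projection, since the prefix $\alpha_i$ is forbidden in both $\cF'$ and $\cN_w$. Hence $\Psi$ vanishes on $\ker(L_i\boxtimes1)$, and $\Psi\cong\Psi(L_i\boxtimes1)$. By \eqref{e-fub}, the functor \eqref{e-factor} is isomorphic to
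\[
 \Gamma_{\gamma'}[\cF',\cN_w]\;\Gamma_{n\alpha_i}[\cF_{s_i},\cN_{s_i}].
\]
Apply $\sS_w=\sS_{w'}\sS_i$. By Lemma \ref{l-transport} and Corollary \ref{c-sub}, the result is
\[
 \sS_{w'}\,\Gamma_{s_i\gamma'}[\cF_{w'},\cN_{w'}\cap\cD_i]\;\sA_{i,n}.
\]

It remains to replace $\cN_{w'}\cap\cD_i$ by $\cN_{w'}$. Both $Z=\sA_{i,n}X$ and $\cF_{w'}$ lie in $\cD_i$, so the second factor of $\Res(Z\circ L_{\cF_{w'}}P')$ lies in $\cD_i$. By (P2) it suffices to show that $L_{\cN_{w'}}$ preserves $\cD_i$. If $w'\delta\notin\hat Q_+$, then $w'(\delta-\alpha_i)\notin\hat Q_+$, because $w'\alpha_i>0$. As in the first paragraph, (K1) and (P1) give
\[
 \Res_{*,\alpha_i}L_{\cN_{w'}}\cong(L_{\cN_{w'}}\boxtimes1)\Res_{*,\alpha_i}.
\]
Since $\cD_i$ is the kernel of $\Res_{*,\alpha_i}$, this completes the proof.
\end{proof}

We turn to rank one and write $\Gamma_n=\Gamma_{n\alpha_i}[\cF_{s_i},\cN_{s_i}]$, so that $\sA_{i,n}=\sS_i\Gamma_n$ and $\Gamma_0=L_i$.

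\begin{lemma}\label{l-preserve}
The functor $\sA_{i,n}$ preserves $\cV$, and $\sA_{i,0}$ is an autoequivalence of $\cV$.
\end{lemma}
\begin{proof}
Let $X\in\cV$ and $P\in\cD(n\alpha_i)$. Then $X\circ P\in\cW_i$, and the second factor of $\Res_n(X\circ P)$ also lies in $\cW_i$. This remains true after applying $L_i$, by Lemma \ref{l-strat}(ii), and after taking the trace. Hence $\Gamma_nX\in\cW_i\cap\iD$, and $\sA_{i,n}X\in\cV$ by Corollary \ref{c-sub}.

For the second claim we show that $L_i\colon\cV\to\cW_i\cap\iD$ is an equivalence. The fibre of $Y\to L_iY$ is a finite extension of objects $\Ind_nN$ with $n\geq1$. By (K2) these are coinduced from $R(*)\otimes R(n\alpha_i)$, so they receive no nonzero morphisms from $\cD_i$. For $X,Y\in\cV$ we get
\[
 \Hom(X,Y)=\Hom(X,L_iY)=\Hom(L_iX,L_iY).
\]
Now let $M\in\cW_i$, and let $n$ be maximal such that $n\alpha_i$ is a suffix of $M$. If $n>0$, replace $M$ by the fibre of $M\to\Coind\Res_{*,n\alpha_i}M$. By (K2) the target lies in $\cW_i\cap\ker L_i$, so we stay in $\cW_i$ and do not change $L_iM$. By the Mackey formula the map becomes an isomorphism after applying $\Res_{*,n\alpha_i}$, so $n$ decreases. After finitely many steps $M\in\cV$. This proves essential surjectivity.
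\end{proof}

For $x\in\ff$, write $x\theta_i^n=\sum_p\theta_i^pu_{p,n}$ with $u_{p,n}\in\ker\ir$, and set $\pi_n(x)=u_{n,n}$.

\begin{lemma}\label{l-class}
If $X$ is locally finite, then so is $\Gamma_nX$, and $[\Gamma_nX]=\pi_n[X]$.
\end{lemma}
\begin{proof}
The nil-Hecke algebra $R(n\alpha_i)$ is a matrix algebra over the ring $Z_n$ of symmetric polynomials, whose graded dimension is $d=\prod_{a=1}^n(1-q_i^{2a})^{-1}$. Let $\epsilon$ be a primitive idempotent, and put
\[
 P_n=R(n\alpha_i)\epsilon,\qquad N=(1\boxtimes L_i)\Res_n(X\circ P_n).
\]
The complex $N$ is locally finite. By Morita invariance, $\Gamma_nX$ is the Hochschild complex of $Z_n$ with coefficients in $\epsilon N$. Since $Z_n$ is a polynomial ring, this is a finite Koszul complex. It is therefore locally finite, with class $d^{-1}[\epsilon N]$.

The space $\ff_{n\alpha_i}$ is one-dimensional, so $[N]=[P_n]\otimes u$ for some $u\in\ker\ir$. Then $[\epsilon N]=du$, and $[\Gamma_nX]=u$. By Lemma \ref{l-strat}(i), $[P_n]u$ is the component of $[X][P_n]$ in $\theta_i^n\ker\ir$. Since $[P_n]$ is a nonzero multiple of $\theta_i^n$, we have $u=\pi_n[X]$.
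\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Part (i) follows from Proposition \ref{p-step} by induction on $l(w)$, since the roots attached to $w'=s_{i_l}\cdots s_{i_2}$ are $s_{i_1}\beta_2,\dots,s_{i_1}\beta_l$. By (i) and Lemmas \ref{l-preserve} and \ref{l-class}, the functor $\sA_{w,\gamma}$ preserves $\cV$ and local finiteness. For $\gamma=0$ the filtration has a single factor, and together with Lemma \ref{l-preserve} this gives (iii).

Let $X\in\cV(\beta)$ be locally finite and $m=-\beta(h_i)$. Lemma \ref{l-class} and Proposition \ref{p-rank1} give
\[
 \sum_{n\geq0}z^n[\sA_{i,n}X]=\sum_{n\geq0}z^nT_i\pi_n[X]
 =\frac{(-q_i)^{(-m)_+}}{1-q_i^{|m|}z}A_i(z)[X].
\]
By (i), the series $\sum_\gamma z^\gamma[\sA_{w,\gamma}]$ is the product of these rank one series, evaluated at $z^{\beta_l},\dots,z^{\beta_1}$. The series for $i_k$ acts on vectors of $h_{i_k}$-weight $m_{\beta_k}$, and $q_{i_k}=q_{\beta_k}$. This proves (ii).
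\end{proof}

\begin{remark}
The scalar in (ii) is visible on highest weight objects. If $X\in\cV$ has no prefix $\alpha_i$, only one Mackey factor survives in $\Res_n(X\circ P)$, and $\sA_{i,n}X\cong q_i^{nm}\,\mathit{HH}_*(Z_n)\otimes\sS_iX$. The Hochschild homology has Euler characteristic $1$, and the sum over $n$ gives $1/(1-q_i^mz)$.
\end{remark}

\section{$R$-matrices with spectral parameter}\label{s-4}
\subsection{Tensor product algebras}
Let $\cV^1\subset\cV$ and $V^1\subset V$ be the sums of the components in which each letter $\infty_r$ occurs exactly once. In these components, let $e$ be the idempotent of the words in which $\infty_1,\dots,\infty_N$ occur in this order, and set
\[
 \sT^{\underline\lambda}=eR_Ie.
\]
The strands labelled $\infty_r$ play the role of the red strands in \cite{We}. Their dots are central and of positive degree, and the quotient by these dots is the mirror image of Webster's tensor product algebra. To see this, compare the standard bases of $eRe$ and of Webster's algebra before imposing the relations that kill a black strand on the outside. These relations generate the same ideal on both sides, because any element of $e(*,\alpha_i)Re$ is a sum of diagrams that begin by moving a single $i$-strand to the far right. For $N=1$ we obtain a deformation of the cyclotomic quiver Hecke algebra.

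Webster's algebra categorifies $L(\lambda_1)\otimes\dots\otimes L(\lambda_N)$ \cite{We}. In particular, the weight multiplicities of this module count the simple $\sT^{\underline\lambda}$-modules up to shift.

\begin{theorem}\label{t-tensor}
The functors $\sA_{w,\gamma}$ descend to $D(\sT^{\underline\lambda})$. They satisfy (i)--(iii) of Theorem \ref{t-main} there, with $A_w(z)$ the dynamical operator of $L(\lambda_1)\otimes\dots\otimes L(\lambda_N)$.
\end{theorem}
\begin{proof}
The functor $X\mapsto eX$ identifies $D(\sT^{\underline\lambda})$ with the quotient of $\cV^1$ by the subcategory $\mathcal K$ of objects killed by $e$. We must show that the dynamical functors preserve $\mathcal K$. By Theorem \ref{t-main}(i) it suffices to treat $\sA_{i,n}=\sS_i\Gamma_n$. The functor $\Gamma_n$ only inserts, moves and deletes letters $i$, so it preserves the condition $eX=0$.

Let $M$ be a simple ${}_iR$-module with $eM\neq0$. Choose $\delta_1,\dots,\delta_N$, with $\delta_r$ containing $\alpha_{\infty_r}$, such that $\Res_{\delta_1,\dots,\delta_N}M\neq0$ and $\sum_rr\operatorname{ht}(\delta_r)$ is minimal. No factor of this restriction has the prefix $\alpha_i$. For the first factor this is the assumption on $M$, and from any other factor we could move the letter $i$ to the preceding one. Thus $M$ is a quotient of a product $M_1\circ\dots\circ M_N$ of ${}_iR(\delta_r)$-modules. Applying $\sS_i$ gives $e\sS_iM\neq0$. The mirror argument applies to $\sS_i^{-1}$, so $eM=0$ if and only if $e\sS_iM=0$.

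Hence the functors and their filtrations descend. The proof of essential surjectivity in Lemma \ref{l-preserve} also preserves the condition $eM=0$. So $\sA_{i,0}$ is an autoequivalence of $\mathcal K$, and therefore of the quotient.

Finally, let $V^0\subset V^1$ be spanned by the classes of the simple modules in $\mathcal K$. It is a $U_q\mathfrak g$-submodule, since $E_i$ and $F_i$ come from restriction and induction along the letter $i$. The quotient $V^1/V^0$ has a basis given by the simple $\sT^{\underline\lambda}$-modules. It thus has the character of $L(\lambda_1)\otimes\dots\otimes L(\lambda_N)$, and is isomorphic to it by complete reducibility. Every locally finite $\sT^{\underline\lambda}$-module $Y$ equals $eX$ for the locally finite module $X=R_Ie\otimes_{\sT^{\underline\lambda}}Y$. Therefore (ii) descends as well.
\end{proof}

\subsection{The Yang--Baxter equation}
Let $\mathfrak g=\mathfrak{sl}_M$. Quantum skew Howe duality identifies $(\bigwedge\mathbb C^N)^{\otimes M}$ with the $U_q\mathfrak{gl}_M$-module $(\bigwedge\mathbb C^M)^{\otimes N}$. The latter is a direct sum of tensor products of $N$ fundamental or trivial $U_q\mathfrak g$-modules. For $\mathbf k=(k_1,\dots,k_M)$, let $\mathcal C_{\mathbf k}$ be the sum, over these tensor products, of the components of $D(\sT^{\underline\lambda})$ of $\mathfrak{gl}_M$-weight $\mathbf k$. It categorifies $\bigwedge^{k_1}\mathbb C^N\otimes\dots\otimes\bigwedge^{k_M}\mathbb C^N$.

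By \cite[Theorem 2.6]{DF}, the braiding matrix $\check R_{k,k'}(z)$ of $U_q\widehat{\mathfrak{gl}}_N$, applied to the factors $i$ and $i+1$ with $(k,k')=(k_i,k_{i+1})$, equals $(-1)^{\min(k,k')}A_i(z)$. Theorem \ref{t-tensor} for $w=s_i$, $s_is_j$ and $s_is_{i+1}s_i$ now gives the following.

\begin{cor}\label{c-YB}
The functors $\sA_{i,n}\colon\mathcal C_{\mathbf k}\to\mathcal C_{s_i\mathbf k}$ have the following properties.
\begin{enumerate}
\item[(i)] $\sA_{i,0}$ is an equivalence, and
\[
 \sum_{n\geq0}z^n[\sA_{i,n}]=\frac{(-1)^{k'}q^{(k'-k)_+}}{1-q^{|k-k'|}z}\,\check R_{k,k'}(z).
\]
\item[(ii)] If $|i-j|\geq2$, then $\sA_{i,a}\sA_{j,b}\cong\sA_{j,b}\sA_{i,a}$.
\item[(iii)] For $a,b\geq0$, the functor $\sA_{s_is_{i+1}s_i,\,a\alpha_i+b\alpha_{i+1}}$ has two filtrations, with factors
\[
 \sA_{i,b-p}\,\sA_{i+1,p}\,\sA_{i,a-p}\qquad\text{and}\qquad
 \sA_{i+1,a-p}\,\sA_{i,p}\,\sA_{i+1,b-p}
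\]
respectively, where $p=0,\dots,\min(a,b)$.
\end{enumerate}
\end{cor}

\subsection{The need for twisted differentials}
One might hope for a lift in which (iii) is an isomorphism of direct sums. We show that there is none in the most familiar setting. For $k=k'=1$, the braiding matrix is proportional to $c_i-zc_i^{-1}$, where $c_i=E_iF_i-q^{-1}$ satisfies the Hecke relation $c_i^2=(q-q^{-1})c_i+1$.

Let $S=\mathbb Q[x_1,x_2,x_3]$ and $B_i=q^{-1}S\otimes_{S^{s_i}}S$. The element $c_i$ is the class of the Rouquier complex $C_i=(B_i\to q^{-1}S)$. These complexes are invertible, and $C_1C_2C_1\simeq C_2C_1C_2$ \cite{Ro1}. For $i=1,2$, let $\cH_i$ be the bounded homotopy category of sums of shifts of $S$ and $B_i$. Let $\cH_0$ be the one built from $S$ alone. Locally finite infinite sums are allowed.

Suppose that $C_i$ lifts the constant term of the braiding matrix, and that $\Theta_i\in\cH_i$ lifts its linear term. Whatever scalar series is used as normalization, $[\Theta_i]$ is not a multiple of $c_i$. For $a=b=1$, the untwisted Yang--Baxter equation reads
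\begin{equation}\label{e-strict}
 \Theta_1C_2\Theta_1\oplus C_1\Theta_2C_1\simeq\Theta_2C_1\Theta_2\oplus C_2\Theta_1C_2.
\end{equation}

\begin{prop}\label{p-nogo}
If $\Theta_i\in\cH_i$ satisfy \eqref{e-strict}, then $[\Theta_1]$ is a scalar multiple of $c_1$.
\end{prop}
\begin{proof}
We use a partial trace, as in \cite{GHMN}. Let $\operatorname{tr}M$ be the cokernel of $y\mapsto x_3y-yx_3$ on $M$, applied termwise to complexes. It commutes with tensoring by $\cH_1$ on either side. We have $\operatorname{tr}S=S$ and $\operatorname{tr}B_2=q^{-1}S$, and $\operatorname{tr}C_2$ is contractible. Thus $\operatorname{tr}$ maps $\cH_2$ to $\cH_0$. It sends the left side of \eqref{e-strict} to $C_1KC_1$, where $K=\operatorname{tr}\Theta_2\in\cH_0$.

Write $[\Theta_1]=uc_1+v$ with scalars $u,v$. The exact functor $\Theta\mapsto\operatorname{tr}(C_2\Theta C_2)$ kills $C_1$, by the braid relation. It sends $S$ to an object of $\cH_0$ of class $1$, by the Hecke relation. Since $S$ and $C_1$ generate $\cH_1$, the complex $K'=\operatorname{tr}(C_2\Theta_1C_2)$ lies in $\cH_0$ and has class $v$.

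By \eqref{e-strict}, $K'$ is a direct summand of $C_1KC_1$. Hence $C_1^{-1}K'C_1^{-1}$ is a direct summand of $K$, and lies in $\cH_0$. Its class $vc_1^{-2}$ is therefore a scalar, which forces $v=0$.
\end{proof}

\appendix
\section{The trace in rank one}\label{a-1}
We fix $i$ and drop it from $q_i,\theta_i,E_i,F_i,F_i^*,T_i$. Recall that $\pi_n(x)$ is the coefficient of $\theta^n$ in the expansion of $x\theta^n$ along $\ff=\bigoplus_p\theta^p\ker\ir$.

\begin{prop}\label{p-rank1}
For homogeneous $x\in\ker r_i$ with $m(x)=m$,
\[
 \sum_{n\geq0}z^n\,T\pi_n(x)=\frac{(-q)^{(-m)_+}}{1-q^{|m|}z}\,A_i(z)x.
\]
\end{prop}
\begin{proof}
We begin with the constant term. The definitions in Section \ref{ss-model} give the Leibniz rules
\begin{gather*}
 E(xy)=q^{-m(y)}E(x)y+xE(y),\qquad F(xy)=F(x)y+q^{m(x)}xF(y),\\
 F^*(xy)=q^{m(y)}F^*(x)y+xF^*(y).
\end{gather*}
The identity $TF^*=ET$ holds on the generators in \eqref{e-T}. Since $T$ is multiplicative and changes the sign of $m$, it holds on all of $\ker\ir$.

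Define $\sigma$ on $\ker r_i$ by
\[
 \sigma F^{(k)}x=(-1)^kq^{k(\ell-k+1)}F^{(\ell-k)}x\qquad\text{for }Ex=0,\ m(x)=\ell.
\]
This is Lusztig's operator $T'_{i,-1}$ on an integrable module \cite[5.2.2]{Lu}. We claim that both $\phi=\sigma$ and $\phi=T\pi_0$ satisfy
\begin{equation}\label{e-char}
 \phi(1)=1,\qquad\phi(Fx)=-q^{m(x)}E\phi(x),\qquad
 \phi(x\theta_j)=\phi(x)T(\theta_j)\quad(j\neq i).
\end{equation}
For $\sigma$, the second identity follows from the definition. By the Leibniz rules, $y\otimes x\mapsto xy$ is a module map for Lusztig's coproduct. Hence \cite[5.3.4]{Lu} gives $\sigma(xy)=\sigma(x)\sigma(y)$ whenever $Ey=0$, and this implies the third identity. For $T\pi_0$, note that $\pi_0$ is the projection along the right ideal $\theta\ff$. Therefore $\pi_0(Fx)=-q^{m(x)}F^*\pi_0(x)$ and $\pi_0(x\theta_j)=\pi_0(x)\theta_j$, and \eqref{e-char} follows.

A graded subspace that is stable under $F$ and under right multiplication by the $\theta_j$, $j\neq i$, is also stable under right multiplication by all $F^k\theta_j$, by the Leibniz rule. If it contains $1$, it contains $\ker r_i$. Thus \eqref{e-char} determines $\phi$, and $T\pi_0=\sigma$.

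It now suffices to compute the series on $F^kx$, where $x\in\ker r_i$, $Ex=0$, $m(x)=\ell$ and $0\leq k\leq\ell$. Put $y_a=q^{\ell-2a}$, and let $\mathsf l,\mathsf r$ be the commuting operators of left and right multiplication by $\theta$. Then
\[
 F^kx=\prod_{a=0}^{k-1}(\mathsf l-y_a\mathsf r)\,x,\qquad
 F^{*j}x=\prod_{a=0}^{j-1}(\mathsf r-y_a\mathsf l)\,x\in\ker\ir.
\]
Let $p(y)=\prod_{a=0}^{k-1}(1-y_ay)$, and consider Newton's expansion
\[
 y^np(y)=\sum_{j=0}^{n+k}c_{n,j}\prod_{a=0}^{j-1}(y-y_a).
\]
Homogenizing it gives $(F^kx)\theta^n=\sum_jc_{n,j}\theta^{n+k-j}F^{*j}x$. Hence $\pi_n(F^kx)=c_{n,k}F^{*k}x$.

The coefficient $c_{n,k}$ is the divided difference of $y^np(y)$ at $y_0,\dots,y_k$. So $g_k(z)=\sum_nc_{n,k}z^n$ is the divided difference of $p(y)/(1-zy)$. This function differs from $p(1/z)/(1-zy)$ by a polynomial in $y$ of degree less than $k$, whose divided difference vanishes. It follows that
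\[
 g_k(z)=\frac{z^kp(1/z)}{\prod_{a=0}^k(1-zy_a)}
 =\frac1{1-zy_k}\prod_{a=0}^{k-1}\frac{z-y_a}{1-zy_a}.
\]
Since $g_k(0)=(-1)^kq^{k(\ell-k+1)}$, the identity $T\pi_0=\sigma$ says that $TF^{*(k)}x=F^{(\ell-k)}x$. Therefore
\[
 \sum_{n\geq0}z^nT\pi_n(F^{(k)}x)=g_k(z)F^{(\ell-k)}x.
\]
If $m=\ell-2k\geq0$, comparison with \eqref{e-eigen} proves the proposition. If $m<0$, the relation $z-y_a=-y_a(1-zy_{\ell-a})$ gives
\[
 \frac{g_k(z)}{g_{\ell-k}(z)}=\prod_{a=\ell-k}^{k-1}(-y_a)=(-q)^{|m|},
\]
and \eqref{e-eigen} again gives the result.
\end{proof}

\section{Derived categories of the quotient algebras}\label{a-2}
The argument below uses a variant of the exact sequence of Kang and Kashiwara \cite{KK}.

\begin{prop}\label{p-epi}
For $J\subset I$, inflation gives equivalences $D({}_JR)\to{}_J\cD$ and $D(R_J)\to\cD_J$. The classes of the modules $R_Ie(\mathbf j)$ span $V$.
\end{prop}
\begin{proof}
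Let $L$ be the projection onto ${}_J\cD$. The object $L(R)$ is a compact generator of ${}_J\cD$. Its complex of endomorphisms is $L(R)$, and $H^0L(R)={}_JR$. For the first equivalence, it thus suffices to show that each $L(Re(\mathbf j))$ is concentrated in degree zero. We use induction on the length of the word.

Suppose that $M=L(Re(\mathbf j))$ is a module, with $\mathbf j$ of length $n$, and append a letter $i\in\hat I$. The kernel of $L$ is a right ideal for $\circ$, so $L(Re(\mathbf ji))=L(M\circ R(\alpha_i))$. If $i\notin J$, the module $M\circ R(\alpha_i)$ already lies in ${}_J\cD$.

Let $i\in J$. By (K1), $\Res_{\alpha_i,*}(M\circ R(\alpha_i))\cong q^dR(\alpha_i)\boxtimes M$ for some $d$. By adjunction we obtain
\[
 f\colon q^dR(\alpha_i)\circ M\to M\circ R(\alpha_i),
\]
which becomes an isomorphism after applying $\Res_{\alpha_i,*}$. Its source is killed by $L$, and its cokernel lies in ${}_J\cD$. If $f$ is injective, then $L(Re(\mathbf ji))=\operatorname{coker}f$, as required.

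The kernel $K$ of $f$ is killed by $e(\alpha_i,*)$. The intertwiners $\varphi_a\in R$ of \cite[Lemma 1.3.1]{KKK} permute the idempotents and the dots, and $\varphi_a^2e(\mathbf k)$ equals $e(\mathbf k)$ if $k_a=k_{a+1}$ and $Q_{k_ak_{a+1}}(x_a,x_{a+1})e(\mathbf k)$ otherwise. Hence, for every word $\mathbf k$ of length $n$, the element
\[
 \varphi_n\cdots\varphi_1\,e(i\mathbf k)\,\varphi_1\cdots\varphi_n
 =\prod_{a:\,k_a\neq i}Q_{k_ai}(x_a,x_{n+1})\,e(\mathbf ki)
\]
kills $K$. As a polynomial in $x_{n+1}$, this product has an invertible leading coefficient. The sum of these elements over $\mathbf k$ therefore acts injectively on $M\boxtimes R(\alpha_i)$, and every map $\Res_{*,\alpha_i}K\to M\boxtimes R(\alpha_i)$ is zero. By (K2), however, $K$ is a submodule of a shift of $\Coind(M\boxtimes R(\alpha_i))$. So $K=0$.

The second equivalence follows by reversing words. The reversed exact sequences show that $[R_Ie(\mathbf j)]\equiv\theta_{\mathbf j}$ modulo $\sum_{i\in I}\ff\theta_i$. These classes lie in $V$, which is the orthogonal complement of $\sum_{i\in I}\ff\theta_i$. Comparing dimensions in each degree shows that they span $V$.
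\end{proof}

\end{document}
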